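\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{The least index of a non-open group of automorphisms of a saturated model is the size of an ultrapower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\sub}{\subseteq}
\newcommand{\proof}{\noindent{\sc proof}\hspace{0.1in}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\St}{\mathbf{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ult}{ult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pred}{pred}
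\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a saturated model of cardinality $\lambda>|Th(M)|$. A subgroup of $\Aut(M)$ is open if it contains $\Aut_A(M)$ for some $A$ with $|A|<\lambda$. We prove in ZFC that the least index of a non-open subgroup is exactly the least cardinality of an ultrapower $\lambda^\lambda/\D$ with $\D$ uniform. In particular it does not depend on the theory. We also find the exact index when $A$ is required to be smaller. For theories stable in $\lambda$ the results allow $|Th(M)|=\lambda$ and reach down to algebraic closures of finite sets.
\end{abstract}

\section{Introduction}

In what follows $T$ is a complete theory and $M^*$ is a saturated model of $T$ of uncountable cardinality $\lambda$. Elements, types and algebraic closures are taken in ${\mathfrak C}^{eq}$. The pointwise stabilizer of $A$ in $\Aut(M^*)$ is written $\Aut_A(M^*)$.

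\begin{defi}
Let $\aleph_0\leq\theta\leq\lambda$. A subgroup $G$ of $\Aut(M^*)$ is {\em $\theta$-open} if $\Aut_{\acl A}(M^*)\sub G$ for some $A\sub M^*$ with $|A|<\theta$. It is {\em open} if it is $\lambda$-open. Put
\[
\ult(\lambda,\theta)=\min\big\{\,|\lambda^\lambda/\D| : \D\text{ an ultrafilter on }\lambda,\ |X|\geq\theta\text{ for all }X\in\D\,\big\}.
\]
\end{defi}

When $\theta>|T|$ the algebraic closure can be omitted. So for $\lambda>|T|$ the small index property says that all subgroups of index at most $\lambda$ are open. Our main theorem gives the exact index at which openness first fails.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $|T|<\theta\leq\lambda$, then the least index of a subgroup of $\Aut(M^*)$ which is not $\theta$-open is $\ult(\lambda,\theta)$.
\item Suppose that $|T|\leq\lambda$, $T$ is stable in $\lambda$, and $\aleph_0\leq\theta\leq\lambda$. Then every subgroup of index less than $\ult(\lambda,\theta)$ is $\theta$-open. If $\theta\geq\kappa_r(T)$, then some subgroup of index $\ult(\lambda,\theta)$ is not $\theta$-open.
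\end{enumerate}
\end{theorem}

The closest earlier work is that of Lascar and Shelah [L Sh], who treated $\lambda=\lambda^{<\lambda}>|T|$, and of Melles and Shelah [M Sh]. The latter proved the small index property for $\lambda>|T|$ in two further cases: when $\cf\lambda=\aleph_0$, and when there is a tree of regular height at least $\kappa_r(T)+\aleph_1$ with at most $\lambda$ nodes and more than $\lambda$ branches. They deduced it for all unsuperstable $T$. In the cases they left open, $T$ is superstable and $\lambda^{\aleph_0}>\lambda$. See [L2] for a survey and [GV] for a version of [L Sh] in abstract elementary classes. These proofs get their cosets from the branches of a tree. We get ours from a direct product, which has $2^\lambda$ elements whatever the cardinal arithmetic.

The following lemma makes the bound concrete.

\begin{lemma}\label{ult}
\begin{enumerate}
\item $\lambda\leq\ult(\lambda,\theta)\leq\lambda^\theta$, and $\ult(\lambda,\lambda)>\lambda$.
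\item If $2^{<\lambda}=\lambda$, or if $\lambda$ is singular and no inner model has a measurable cardinal, then $\ult(\lambda,\lambda)=2^\lambda$.
\item If there is no measurable cardinal $\leq\lambda$, then $\ult(\lambda,\aleph_0)=\lambda^{\aleph_0}$.
\end{enumerate}
\end{lemma}
\proof 1. For the first two inequalities use the constant functions and a uniform ultrafilter on $\theta$. Given $\rho_\alpha\in\lambda^\lambda$ for $\alpha<\lambda$, choose $\rho(\xi)\notin\{\rho_\alpha(\xi):\alpha\leq\xi\}$. Then $\rho$ agrees with each $\rho_\alpha$ at fewer than $\lambda$ points.

2. In the first case use the functions $\xi\mapsto X\cap\xi$ for $X\sub\lambda$. In the second, every uniform ultrafilter $\D$ on $\lambda$ is regular by [D], and then $|\lambda^\lambda/\D|=2^\lambda$ by [CK, 4.3].

3. A nonprincipal $\D$ is countably incomplete, so some $n:\lambda\to\omega$ has no fibre in $\D$. The functions $\xi\mapsto\eta\restriction n(\xi)$, for $\eta\in\lambda^\omega$, are distinct modulo $\D$. \eop

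\begin{coro}\label{cor}
Let $\lambda>|T|$.
\begin{enumerate}
\item $M^*$ has the small index property.
\item All subgroups of index less than $2^\lambda$ are open if and only if $|\lambda^\lambda/\D|=2^\lambda$ for every uniform ultrafilter $\D$ on $\lambda$. So this holds for $\Aut(M^*)$ if and only if it holds for $\Sym(\lambda)$.
\item Suppose $\lambda^{\aleph_0}>\lambda$ and there is no measurable cardinal $\leq\lambda$. Then every subgroup of index less than $\lambda^{\aleph_0}$ contains $\Aut_{\acl A}(M^*)$ for a finite set $A$. The bound $\lambda^{\aleph_0}$ is best possible.
\end{enumerate}
\end{coro}
\proof Combine Theorem \ref{main} and Lemma \ref{ult}. In 3., $T$ is stable in $\lambda$ and superstable by Theorem \ref{spec} below. \eop

The algebraic closure is needed when $|T|=\lambda$. For the theory of $\lambda$ disjoint two-element predicates, $\Aut(M^*)$ maps onto $({\mathbb Z}/2)^\lambda$. The limit along a uniform ultrafilter then gives a subgroup of index $2$ containing no $\Aut_A(M^*)$ with $|A|<\lambda$. We make no claim about countable models, or about theories with $|T|\geq\lambda$ which are not stable in $\lambda$.

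For symmetric groups, the questions of raising the index and of shrinking $A$ go back to Dixon, Neumann and Thomas [DNT]. Shelah and Thomas [ShT] showed that the answers involve set theory, in particular measurable cardinals. We claim no novelty for the idea of getting subgroups of small index from ultrafilters. The substance of Theorem \ref{main} is the lower bound for arbitrary theories. Its proof uses the direct product argument of [DNT], a commutator computation of Higman [H], and the Ehrenfeucht--Mostowski method. Writing an automorphism as a product of conjugates by independent amalgamation is an idea of Lascar [L1], developed by Tent and Ziegler [TZ]. Here $\lambda$ such equations have to be solved with the same conjugating maps.

\medskip

We first reduce to the stable case, using two known results.

\begin{theorem}\label{LS}
If $\lambda=\lambda^{<\lambda}>|T|$, then every non-open subgroup of $\Aut(M^*)$ has index $2^\lambda$.
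\end{theorem}
\proof This is due to Lascar and Shelah [L Sh]. It is stated in this form in [M Sh, Theorem 1.1]. \eop

\begin{theorem}\label{spec}
If $T$ has a saturated model of cardinality $\lambda$, then $\lambda=\lambda^{<\lambda}$ or $T$ is stable in $\lambda$. If $T$ is stable in $\lambda$, then $\lambda^{<\kappa(T)}=\lambda$ and $\kappa_r(T)\leq|T|^+$.
\end{theorem}
\proof Chapters VIII and III of [Sh c]. \eop

\begin{lemma}\label{easy}
Theorem \ref{main}.1 holds when $\lambda=\lambda^{<\lambda}$.
\end{lemma}
\proof For $\theta=\lambda$ use Theorem \ref{LS}, Lemma \ref{ult}.2, and the fact that the trivial subgroup is not open. Let $|T|<\theta<\lambda$, so that $\ult(\lambda,\theta)=\lambda$. If $|B|=\theta$, then $\Aut_B(M^*)$ has index at most $\lambda$. It is not $\theta$-open, since $B\not\sub\acl A$ when $|A|<\theta$.

Now let $G$ have index less than $\lambda$. By Theorem \ref{LS} it contains the stabilizer of a tuple $\bar a$ of length less than $\lambda$. Put $[g\bar a]=gG$ for $g\in\Aut(M^*)$. This is well defined, and whether $[\bar b]=[\bar c]$ depends only on $\tp(\bar b\bar c)$. Let $M_0\prec M^*$ have cardinality $|T|$ and let $f\in\Aut_{M_0}(M^*)$. Take a global coheir of $\tp(\bar a/M_0)$, and a Morley sequence $\langle\bar c_\xi:\xi<\lambda\rangle$ of it over $M_0\cup\bar a\cup f\bar a$ inside $M^*$. The pairs $(\bar a,\bar c_0)$, $(f\bar a,\bar c_0)$ and $(\bar c_\xi,\bar c_\zeta)$ for $\xi<\zeta$ all have the same type. Two of the cosets $[\bar c_\xi]$ coincide, so $[\bar a]=[\bar c_0]=[f\bar a]$ and $f\in G$. \eop

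It remains to prove Theorem \ref{main}.2. From now on $|T|\leq\lambda$ and $T$ is stable in $\lambda$. Let $\kappa$ be the least cardinal with $\lambda^\kappa>\lambda$. Then $\kappa$ is regular,
\[
\kappa_r(T)\leq\kappa\leq\cf\lambda,\qquad\text{and}\qquad\lambda^{<\kappa}=\lambda .
\]
We write $A\ind{C}B$ for forking independence in $T$, and $\St(A)$ for the set of types over $A$ in one variable of any sort.

\begin{lemma}\label{fork}
\begin{enumerate}
\item Let $f_j$ $(j\in J)$ be elementary maps with domains $A_j\supseteq C=\acl C$, all restricting to the same map $f$ on $C$. If the $A_j$ are independent over $C$ and the $f_jA_j$ are independent over $fC$, then $\bigcup f_j$ is elementary.
\item Let $J$ be well ordered and let $A_j$ $(j\in J)$ be independent over $C$. Suppose each $Z_j\supseteq A_j$ is independent over $CA_j$ from $\bigcup_lA_l\cup\bigcup_{l<j}Z_l$. Then the $Z_j$ are independent over $C$.
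\item If $Z_\xi$ $(\xi<\lambda)$ are independent over $C$ and $|E|<\lambda$, then $Z_\xi\ind{C}E$ for some $\xi$.
\end{enumerate}
\end{lemma}
\proof Part 1 is stationarity. For 2., replace the $A_j$ by the $Z_j$ one at a time, using transitivity. For 3., each finite tuple from $E$ forks over $C$ with fewer than $\kappa$ of the $Z_\xi$. \eop

\begin{defi}
A {\em construction over $D$} is a family $\langle a_x:x\in X\rangle$, with $X$ well ordered, together with sets $\pred x\sub\{y:y<x\}$ of size less than $\kappa$ such that
\[
a_x\ind{D\,a_{\pred x}}a_{<x}.
\]
Here $a_Y=\{a_y:y\in Y\}$. A set $Y\sub X$ is {\em closed} if $\pred x\sub Y$ for all $x\in Y$.
\end{defi}

By local character every well ordered family is a construction for suitable sets $\pred x$. As $\kappa$ is regular, each $x$ lies in a closed set of size less than $\kappa$. The next lemma is standard; compare [Sh c, IV].

\begin{lemma}\label{closed}
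If $Y$ and $Z$ are closed, then $a_Y\ind{D\,a_{Y\cap Z}}a_Z$. If $Y$ is closed and $x\notin Y$, then $a_x\ind{D\,a_{\pred x}}a_Ya_{<x}$.
\end{lemma}
\proof Prove the first statement for the initial segments of $Y$ and $Z$, by induction. Suppose it holds for the parts $Y',Z'$ below $x$. If $x\in Y\setminus Z$, then $a_x\ind{Da_{Y'}}a_{Z'}$, and symmetrically if $x\in Z\setminus Y$. If $x\in Y\cap Z$, then $a_x\ind{Da_{Y'\cap Z'}}a_{Y'}a_{Z'}$. In each case transitivity completes the step. For the second statement apply the first to $\{y:y\leq x\}$ and $Y\cup\{y:y<x\}$. \eop

In particular, if any two members of a family of closed sets meet in the same set $Y$, then the corresponding sets of elements are independent over $Da_Y$.

\section{Constructing $M^*$ from generators}

Fix a set $\Omega$ of $\lambda$ {\em labels}. We build a well ordered set $\A$ of {\em generators} in $\kappa$ levels. At level $j$ consider all triples $(\bar b,p,\xi)$ not yet treated, where $\bar b$ is a sequence of length less than $\kappa$ of generators of lower levels, $p\in\St(\acl\bar b)$ is nonalgebraic, and $\xi\in\Omega$. For each in turn choose a realization
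\[
a(\bar b,p,\xi)
\]
of $p$ which is independent over $\bar b$ from all generators chosen before. Distinct triples give distinct generators, and $|\A|=\lambda$. Since $\kappa$ is regular, every sequence $\bar b$ from $\A$ of length less than $\kappa$ is treated. We regard $\A$ as a construction over $\emptyset$, indexed by itself, in which the predecessors of $a(\bar b,p,\xi)$ are the entries of $\bar b$.

Local character and Lemma \ref{closed} give the following.
\begin{itemize}
\item[$(*)$] If $S\sub\A$ is closed and $q\in\St(\acl S)$ is nonalgebraic, then there are $\bar b$ in $S$ and $p$ such that every $a(\bar b,p,\xi)\notin S$ realizes $q$.
\end{itemize}

\begin{defi}
A subset $A$ of a model $M$ of cardinality $\lambda$ is {\em thin} in $M$ if $M$ realizes every type in $\St(\acl(A\cup E))$ whenever $E\sub M$ and $|E|<\lambda$.
\end{defi}

By $(*)$, $\acl\A$ is a model in which $\emptyset$ is thin. So it is saturated, and we may assume that $M^*=\acl\A$. Subsets and algebraic closures of thin sets are thin, and a thin set stays thin when fewer than $\lambda$ elements are added to it.

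\begin{lemma}\label{thin}
\begin{enumerate}
\item A closed set of generators in which $\lambda$ of the labels do not occur is thin in $M^*$.
\item An elementary bijection between thin subsets of two models of cardinality $\lambda$ extends to an isomorphism.
\item If $A$ is thin in $M^*$, $A\sub Y$ and $|Y|\leq\lambda$, then some elementary map fixing $A$ sends $Y$ onto a thin subset of $M^*$.
\end{enumerate}
\end{lemma}
\proof Part 1 follows from $(*)$, and 2.\ is a back and forth argument. For 3., carry out the construction above with constants for $Y$. This gives a model of cardinality $\lambda$ in which $Y$ is thin. By 2.\ it is isomorphic to $M^*$ over $A$. \eop

The next lemma is a version of [M Sh, Lemma 3.3], which concerns automorphisms preserving a chain of models. We need it for all automorphisms.

\begin{lemma}\label{meet}
Let $C=\acl C\sub A\cap B$, where $A\ind{C}B$ and $A\cup B$ is thin in $M^*$. A subgroup $G$ containing $\Aut_A(M^*)$ and $\Aut_B(M^*)$ contains $\Aut_C(M^*)$.
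\end{lemma}
\proof We may assume $A=\acl A$. A {\em copy} is an elementary map $e:A\to M^*$ which fixes $C$ pointwise and has thin range. It extends to an automorphism $g$, and the coset $[e]=gG$ depends only on $e$. Call copies $e,e'$ {\em adjacent} if $eA\ind{C}e'A$ and $eA\cup e'A$ is thin. By Lemmas \ref{fork}.1 and \ref{thin}.2, $\Aut_C(M^*)$ is transitive on ordered pairs of adjacent copies.

By Lemma \ref{thin} there is $g\in\Aut_B(M^*)$ such that $gA\ind{B}A$ and $A\cup B\cup gA$ is thin. As $gA\ind{C}B$, the copies $id_A$ and $g\restriction A$ are adjacent. Both have coset $G$. Hence any two adjacent copies have the same coset.

Let $f\in\Aut_C(M^*)$, and put $A^0=A$, $A^1=fA$. It suffices to find $e,e'$ such that consecutive terms of $id_A,\,e,\,e',\,f\restriction A$ are adjacent. Write $A=\{a_\alpha:\alpha<\lambda\}$ and $A_\alpha=\acl(Ca_{<\alpha})$. List the pairs $(\bar c,p)$ with $\bar c\in(M^*)^{<\kappa}$ and $p\in\St(\acl\bar c)$ in a sequence of length $\lambda$, each pair occurring $\lambda$ times.

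We choose elements of $M^*$ by recursion. At each moment $W$ denotes the set of those chosen so far, so $|W|<\lambda$. At stage $\alpha$ the maps $e,e'$ are defined on $A_\alpha$. Let $(\bar c,p)$ be the $\alpha$-th pair. Put $\bar c$ into $W$, and then choose in turn
\begin{itemize}
\item for $l=0,1$, a realization $d^l_\alpha$ of $p$ with $d^l_\alpha\ind{\bar c}A^lW$;
\item a realization $ea_\alpha$ of $e(\tp(a_\alpha/A_\alpha))$ with $ea_\alpha\ind{eA_\alpha}A^0W$;
\item a realization $e'a_\alpha$ of $e'(\tp(a_\alpha/A_\alpha))$ with $e'a_\alpha\ind{e'A_\alpha}A^1W$.
\end{itemize}
This is possible because $A^0$ and $A^1$ are thin. Extend $e,e'$ to $A_{\alpha+1}$.

Transitivity gives $A^0\ind{C}eA$, $eA\ind{C}e'A$ and $e'A\ind{C}A^1$. With $W$ as it was just before $d^0_\alpha$ was chosen, it also gives $eA\ind{A^0W}d^0_\alpha$ and $eA\cup e'A\ind{CW}d^0_\alpha$. So $d^0_\alpha\ind{\bar c}ZW$ both for $Z=A^0\cup eA$ and for $Z=eA\cup e'A$. The same holds for $d^1_\alpha$ and $Z=e'A\cup A^1$.

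Thus for each of these three sets $Z$ and each $(\bar c,p)$, the model $M^*$ contains $\lambda$ independent realizations of the nonforking extension of $p$ to $Z\bar c$. If $|E|<\lambda$, every type over $\acl(Z\cup E)$ is a nonforking extension of some such $p$, and is realized by Lemma \ref{fork}.3. So the three sets are thin. \eop

\begin{lemma}\label{prod}
A subgroup of index less than $2^\lambda$ in a product of $\lambda$ groups projects onto one of the factors.
\end{lemma}
\proof It is contained in the product of its projections. If these are all proper, that product has index at least $2^\lambda$. \eop

\begin{lemma}\label{free}
Let $[\Aut(M^*):G]<2^\lambda$. There are $\Omega_0\sub\Omega$ with $|\Omega_0|=|\Omega\setminus\Omega_0|=\lambda$ and a free subgroup $\Lambda\sub G$ of rank $\lambda$ with the following properties. Let $\A_0$ be the largest closed set all of whose members have labels in $\Omega_0$. Then
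\begin{enumerate}
\item $\Lambda$ permutes $\A$, preserving $\A_0$ and the predecessor relation;
\item $\Lambda$ acts freely on $\A\setminus\A_0$;
\item for each $(\bar b,p)$, the generators $a(\bar b,p,\xi)\notin\A_0$ meet $\lambda$ orbits of $\Lambda$.
\end{enumerate}
\end{lemma}
\proof Let $H$ be the group of automorphisms $g$ which permute $\A$ and satisfy
\[
g\,a(\bar b,p,\xi)=a(g\bar b,gp,\pi\xi)
\]
for some $\pi\in\Sym(\Omega)$ and all triples. The homomorphism $g\mapsto\pi$ is onto. To see this, fix $\pi$ and suppose $g$ has been defined on the algebraic closure of the levels below $j$, preserving each of these levels. The generators of level $j$ are independent over this set and realize nonforking extensions of their types $p$. So by Lemma \ref{fork}.1 the displayed formula extends $g$ elementarily to level $j$. Then extend $g$ to the algebraic closure.

The image of $G\cap H$ therefore has index less than $2^\lambda$ in $\Sym(\Omega)$. Partition $\Omega$ into $\lambda$ parts of size $\lambda$, and intersect this image with the product of their symmetric groups. By Lemma \ref{prod} there is a part $\Omega'$ each of whose permutations is induced by an element of $G\cap H$. Let a free group of rank $\lambda$ act freely on $\Omega'$ with $\lambda$ orbits, and lift a basis to $G\cap H$. The lifts freely generate a group $\Lambda$. Put $\Omega_0=\Omega\setminus\Omega'$.

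Properties 1 and 3 are clear. An element of $H$ which fixes a generator fixes its label and each of its predecessors. So it fixes all labels in the closure of that generator. For a generator outside $\A_0$ one of these labels is in $\Omega'$, and 2.\ follows. \eop

Until the end of the proof of Theorem \ref{filter} we fix $G$ of index less than $2^\lambda$, and $\Omega_0,\A_0,\Lambda$ as in the lemma. Put
\[
N=\acl\A_0 .
\]
This set is thin in $M^*$, and $\Lambda$ preserves it setwise. A set is {\em small} if it is contained in $\acl(N\cup E)$ for some $E$ with $|E|<\lambda$. A set $S\sub\A$ is {\em admissible} if it is closed, $\A_0\sub S$ and $|S\setminus\A_0|<\lambda$.

Each operation below, applied to data generated over $N$ by $\nu<\lambda$ elements, produces data generated over $N$ by at most $\nu+\kappa$, and fewer than $\lambda$, elements. So our recursions stay small at limit stages below $\lambda$. If $\kappa<\lambda$ this follows from the bound, and if $\kappa=\lambda$ from the regularity of $\lambda$.

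\begin{lemma}\label{fresh}
Let $S$ be admissible, let $\chi$ be an elementary map from $D$ onto $\acl S$, and let $Y=\acl(D\cup E)$ with $|E|<\lambda$. Then $\chi$ extends to an elementary map from $Y$ onto $\acl(S\cup R)$, where $R\sub\A\setminus S$, $|R|\leq|E|$ and $S\cup R$ is admissible. The members of $R$ can be taken in distinct $\Lambda$-orbits, avoiding any given family of fewer than $\lambda$ orbits.
\end{lemma}
\proof Treat the elements of $E$ one at a time, passing to the algebraic closure after each. If the next element is not yet in the domain, $(*)$ and Lemma \ref{free}.3 provide a generator in an unused orbit to which it can be sent. \eop

\section{Constructing a model on which a product acts}

Let $I$ be an ordered field of cardinality $\lambda$ with $\lambda$ disjoint intervals. An example is ${\mathbb Q}(x_\alpha:\alpha<\lambda)$, with each $x_\alpha$ above the field generated by the earlier ones. The group $\Aut(I,<)$ has $2^\lambda$ elements. Choose noncommuting piecewise linear $a,b\in\Aut(I,<)$ supported in $[0,1]$, and put $h=[a,b]$. Fix $z\in I$ with $hz\neq z$. The points $h^nz$ $(n\in{\mathbb Z})$ are distinct.

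Let $K=\prod_{i<\lambda}K_i$, where each $K_i$ is a copy of $\Aut(I,<)$, and let $h_i\in K_i$ be the copy of $h$. For $s\sub\lambda$ let $\Gamma_s$ be the free abelian group generated by $\{h_i:i\in s\}$. Put $\Gamma=\Gamma_\lambda$, and write $\gamma|s$ for the projection of $\gamma\in\Gamma$ to $\Gamma_s$.

\begin{lemma}\label{hit}
Every subgroup $L$ of $K$ of index less than $2^\lambda$ contains some $h_i$.
\end{lemma}
\proof By Lemma \ref{prod}, $L$ projects onto some $K_i$, which we identify with $\Aut(I,<)$. Then $L\cap K_i$ is normal in $K_i$. It is nontrivial, since its index is less than $|K_i|$. So one of its elements moves a closed interval off itself. Conjugating by an affine map, we find $c\in L\cap K_i$ which moves $[0,1]$ off itself. Now $a'=ca^{-1}c^{-1}$ commutes with $a$ and $b$, and $aa'\in L\cap K_i$. Hence $h=[aa',b]\in L$. \eop

When $K$ acts on a set, put $\supp c=\{i:K_i\text{ does not fix }c\}$ and $\supp C=\bigcup_{c\in C}\supp c$.

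\begin{lemma}\label{P}
There are a model $P\supseteq N$ of cardinality $\lambda$ and an action of $K$ on $P$, by automorphisms fixing $N$ pointwise, such that the following hold.
\begin{enumerate}
\item $|\supp c|<\kappa$ for all $c\in P$.
\item Let $E\sub P$ be small and $\Gamma$-invariant. Let $C\sub E$ and $\supp C\sub s\sub\lambda$ with $|C|,|s|<\kappa$, and let $p\in\St(\acl C)$. Then $p$ has a realization $b\in P$ such that $\supp b\sub s$, $b\ind{C}E$, and $\langle\gamma b:\gamma\in\Gamma_s\rangle$ is independent over $E$.
\end{enumerate}
\end{lemma}
\proof Start with a model of cardinality $\lambda$ containing $N$, with the trivial action. Expand it by a linear order on each sort and then by Skolem functions. We build an elementary chain of expanded structures of cardinality $\lambda$, with compatible actions of $K$ by automorphisms satisfying 1. Forking always refers to $T$.

Let $Q$ be the current structure, and let $(C,s,p)$ be as in 2.\ with $C\sub Q$. Well order $C$ as a sequence $\bar c$. Let $K'$ be the group of those $\gamma\in K$ which fix $\bar c$ and whose $i$-th coordinate fixes $z$ for every $i\in s$. Then $K_i\sub K'$ for $i\notin s$, and $K'\cap\Gamma_s=1$. We may identify $K/K'$ with the orbit of the sequence $\bar c^\frown\langle z:i\in s\rangle$. So $|K/K'|\leq\lambda^{<\kappa}=\lambda$, and the lexicographic order on $K/K'$ is a $K$-invariant linear order. Give $X=K/K'\times\lambda$ the lexicographic order too, with $K$ acting on the first coordinate.

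The Skolem hull $C^+$ of $C$ is fixed pointwise by $K'$. Choose an ultrafilter $\U$ on $C^+$ whose average $T$-type over $C^+$ is the nonforking extension of $p$. For $x=(\gamma K',\xi)\in X$ the ultrafilter $\U_x=\gamma\U$ is well defined. Define the type over $Q$ of new elements $b_x$ $(x\in X)$, in the expanded language, as follows. For $x_1<\dots<x_n$,
\[
\varphi(b_{x_1},\dots,b_{x_n})\quad\text{iff}\quad(\U_{x_1}y_1)\cdots(\U_{x_n}y_n)\ \ Q\models\varphi(y_1,\dots,y_n),
\]
where $(\U y)$ means ``for $\U$-almost all $y$''. This type is complete and consistent. It is invariant under the simultaneous action of $K$ on parameters and indices. So the action extends to the Skolem hull of $Q\cup b_X$, with $\gamma b_x=b_{\gamma x}$. This hull is the next structure. Each $K_i$ is normal in $K$, so $\supp b_x\sub s$ and 1.\ is preserved.

For $x=(\gamma K',\xi)$, the type of $b_x$ over $Q\cup\{b_y:y>x\}$ is finitely satisfiable in $\gamma C^+$. Hence the $b_x$ are independent over $Q$, and $b_x$ realizes the nonforking extension of $\gamma p$ to $Q$.

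Each structure has at most $\lambda$ triples $(C,s,p)$, and $\cf\lambda\geq\kappa$. So a continuous chain of length $\lambda$ can treat all the triples of its union. Let $P$ be the reduct of the union.

To verify 2., consider the step at which $(C,s,p)$ was treated. The sets $F_\xi=\{b_{(\gamma K',\xi)}:\gamma\in\Gamma_s\}$ are independent over $Q\supseteq N$. As $E$ is small, Lemma \ref{fork}.3 gives $\xi$ with $F_\xi\ind{Q}E$. Put $b=b_{(K',\xi)}$. For $\gamma\in\Gamma_s$, the element $\gamma b$ is then independent over $\gamma C$ from $Q\cup E\cup\{\delta b:\gamma\neq\delta\in\Gamma_s\}$. Since $\gamma C\sub E$, this proves 2. \eop

Fix such a $P$. By 1., if $E\sub P$ is small then so is $\acl(\Gamma E)$.

\begin{lemma}\label{generic}
Let $\langle a_x:x\in X\rangle$ be a construction over $D=\acl D$ with $|X|<\lambda$, and let $r(x)\sub\lambda$ be finite for $x\in X$. Let $E\sub P$ be small and $\Gamma$-invariant, and let $\varphi:D\to E$ be elementary. Then $\varphi$ extends to an elementary map $\acl(Da_X)\to P$, and there are sets $s(x)\supseteq r(x)$ of size less than $\kappa$, such that
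\begin{enumerate}
\item $\supp\varphi a_x\sub s(x)$, and $s(y)\sub s(x)$ for $y\in\pred x$;
\item $\varphi a_X\ind{\varphi D}E$;
\item the elements $\gamma\varphi a_x$, indexed by the pairs $(x,\gamma)$ with $\gamma\in\Gamma_{s(x)}$, form a construction over $E$ in which
\[
\pred(x,\gamma)=\{(y,\gamma|s(y)):y\in\pred x\}.
\]
\end{enumerate}
\end{lemma}
\proof Suppose $\varphi$ is defined on $\acl(Da_{<x})$. Choose $D_x\sub D$ of size less than $\kappa$ such that $a_x\ind{C_x}Da_{<x}$, where $C_x=D_x\cup a_{\pred x}$. Put
\[
s(x)=r(x)\cup\supp\varphi D_x\cup\bigcup_{y\in\pred x}s(y),\qquad E_x=E\cup\Gamma\varphi a_{<x}.
\]
Apply Lemma \ref{P}.2 to $E_x$, $\varphi C_x$, $s(x)$ and $\varphi(\tp(a_x/\acl C_x))$, and let $\varphi a_x$ be the resulting element. The map stays elementary by stationarity. Extend it to the algebraic closure.

Parts 1 and 2 are immediate. Each $\gamma\varphi a_x$ is independent from $E_x$ over $\gamma\varphi C_x$, and these elements, for $\gamma\in\Gamma_{s(x)}$, are independent over $E_x$. This gives 3., for any well ordering of the pairs which compares $x$ first. \eop

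\section{The proof of the main theorem}

The main task is to show that $\Aut_N(M^*)\sub G$. We shall write a given $f\in\Aut_N(M^*)$ in $\lambda$ ways. The $i$-th expression is a product of elements of $\Lambda$ and eight conjugates of $h_i^{\pm1}$, and the conjugating maps do not depend on $i$. Lemma \ref{hit} will then put all the factors of one expression in $G$.

Index a basis of $\Lambda$ as $t_{i,k}$ $(i<\lambda,\ k=1,2,3)$. Form a graph on $(\A\setminus\A_0)\times\{1,2,3,4\}$ by joining $(a,k)$ to $(t_{i,k}a,k+1)$ with an edge of {\em colour} $i$. A path without backtracking from $(a,k)$ to $(b,l)$ spells a reduced word $w$ with $wa=b$. As $\Lambda$ acts freely, the graph is a forest.

A quadruple $S_1,\dots,S_4$ of admissible sets has {\em vertex set} $\bigcup_k(S_k\setminus\A_0)\times\{k\}$. The quadruple is {\em convex} if its vertex set meets each tree of the forest in a connected or empty set.

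\begin{defi}
An {\em approximation} $\bar\varphi$ consists of a convex quadruple $S_1,\dots,S_4$ and elementary maps $\varphi_k:D_k=\acl S_k\to P$. Each $\varphi_k$ must be the identity on $N$ and have $\Gamma$-invariant range. Writing
\[
u_{i,k}=\varphi_k^{-1}h_i\varphi_k,\qquad C_{i,k}=t_{i,k}D_k\cap D_{k+1},
\]
we also require that
\begin{equation}\label{chain}
t_{i,k}u_{i,k}C_{i,k-1}=C_{i,k}\qquad(i<\lambda,\ k=2,3).
\end{equation}
We let $v_i(\bar\varphi)$ be the partial map $u_{i,4}\,t_{i,3}\,u_{i,3}\,t_{i,2}\,u_{i,2}\,t_{i,1}\,u_{i,1}$.
\end{defi}

By (\ref{chain}), the domain of $v_i(\bar\varphi)$ is $C_{i,0}=u_{i,1}^{-1}t_{i,1}^{-1}C_{i,1}$. By Lemma \ref{closed},
\[
C_{i,k}=\acl(t_{i,k}S_k\cap S_{k+1})\qquad(k=1,2,3).
\]
The vertex set contains fewer than $\lambda$ edges, so $\dom v_i(\bar\varphi)=N$ for all but fewer than $\lambda$ indices $i$. Four copies of $id_N$ form an approximation. The union of an increasing chain of approximations is an approximation, as long as its vertex set has size less than $\lambda$.

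\begin{lemma}\label{extend}
Let $\bar\varphi$ be an approximation, let $A\sub M^*$ and $E\sub P$ be small, and let $J_0\sub\lambda$ with $|J_0|<\lambda$. For $i\in J_0$ let $g_i\supseteq v_i(\bar\varphi)$ be an elementary map between small subsets of $M^*$. Then $\bar\varphi$ extends to an approximation $\bar\varphi'$ such that $A\sub\dom\varphi'_k$ and $E\sub\ran\varphi'_k$ for all $k$, and $g_i\sub v_i(\bar\varphi')$ for all $i\in J_0$.
\end{lemma}
\proof Choose an admissible $S^0\supseteq\bigcup_kS_k$ whose algebraic closure contains $A$ and the domains and ranges of the $g_i$. For $J\sub\lambda$ let $\Lambda_J$ be generated by the $t_{i,k}$ with $i\in J$. Choose $J\supseteq J_0$ with $|J|<\lambda$ such that $\Lambda_J$ contains every element of $\Lambda$ which carries some member of $S^0\setminus\A_0$ into $S^0$. This is possible because the action is free. Put
\[
S=\Lambda_JS^0,\qquad B=\acl S.
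\]
If $a$ and $wa$ lie in $S\setminus\A_0$, where $w\in\Lambda$, then $w\in\Lambda_J$. So $(S,S,S,S)$ is convex, and the edges in its vertex set have colours in $J$. For $i\in J\setminus J_0$ put $g_i=v_i(\bar\varphi)$. Extend each $g_i$ to an automorphism of ${\mathfrak C}^{eq}$.

\medskip

\noindent{\em Step 1: extending the $\varphi_k$ to $B$.} Let $V$ be the vertex set of $\bar\varphi$. Choose a root in each tree, taking it in $V$ if the tree meets $V$. For $a\in S\setminus S_k$ let $r_k(a)$ consist of the colour of the first edge on the path from $(a,k)$ to the root. Let it be empty if $(a,k)$ is a root.

By Lemma \ref{closed}, $S\setminus S_k$ is a construction over $D_k$. Apply Lemma \ref{generic} to it, with $r_k$ and the invariant set $\varphi_kD_k$. We get sets $s_k(a)$ and an extension of $\varphi_k$ to $B$, for which we keep the same name. Put $B_k=\varphi_kB$, and for $i\in J$ put
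\[
S_{i,k}=S_k\cup\{a\in S\setminus S_k:i\notin s_k(a)\},\qquad U_{i,k}=\acl S_{i,k}.
\]
By Lemma \ref{generic}.1, $S_{i,k}$ is closed and $\varphi_kU_{i,k}$ is $h_i$-invariant. So we may now regard $u_{i,k}=\varphi_k^{-1}h_i\varphi_k$ as an elementary permutation of $U_{i,k}$. We claim:
\begin{enumerate}
\item[(a)] $t_{i,k}U_{i,k}\ind{C_{i,k}}U_{i,k+1}$ for $k\leq3$;
\item[(b)] $h_i^{-1}B_k\ind{\varphi_kU_{i,k}}B_k$;
\item[(c)] the sets $h_i^\epsilon B_k$ $(i\in J,\ \epsilon=\pm1)$ are independent over $B_k$.
\end{enumerate}

For (a), let $a\in S_{i,k}\setminus\A_0$ with $t_{i,k}a\in S_{i,k+1}$, and consider the corresponding edge of colour $i$. If its endpoint $(b,l)$ farther from the root were outside $V$, we would have $i\in r_l(b)\sub s_l(b)$, contradicting $b\in S_{i,l}$. So this endpoint is in $V$. By convexity and the choice of roots, so is the other one. Hence $t_{i,k}S_{i,k}\cap S_{i,k+1}=t_{i,k}S_k\cap S_{k+1}$, and Lemma \ref{closed} gives (a).

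For (b) and (c), use the construction in Lemma \ref{generic}.3. For $\gamma\in\Gamma$, the set $\gamma B_k$ is the algebraic closure of $\varphi_kD_k$ and the elements indexed by the closed set
\[
X_\gamma=\{(a,\gamma|s_k(a)):a\in S\setminus S_k\}.
\]
We have $X_1\cap X_{h_i^{-1}}=\{(a,1):i\notin s_k(a)\}$. Also $X_{h_i^\epsilon}\cap X_{h_j^\delta}\sub X_1$ when $(i,\epsilon)\neq(j,\delta)$. So Lemma \ref{closed} applies again.

\medskip

\noindent{\em Step 2: an amalgam for each equation.} Fix $i\in J$ and omit it from the notation. We find elementary maps $e_k^-,e_k^+:B\to{\mathfrak C}^{eq}$ $(k=1,\dots,4)$ such that
\begin{gather}
e_1^-=id_B,\qquad e_4^+=g^{-1}\restriction B,\qquad e_k^+=e_{k+1}^-t_k\quad(k\leq3),\label{ends}\\
e_k^-=e_k^+u_k\ \text{ on }U_k,\qquad e_k^-B\ind{e_k^-U_k}e_k^+B.\label{links}
\end{gather}
By (\ref{ends}), only $e_2^-,e_3^-,e_4^-$ have to be chosen. Put $B^0=B\cup g^{-1}B$. The map $t_2u_2t_1u_1$ sends $C_0$ onto $C_2$. Let $e_3^-$ extend its inverse, with $B^2=e_3^-B$ independent from $B^0$ over $C_0$. This also determines $e_2^+$, whose range is $B^2$.

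Consider the maps
\[
u_1^{-1}t_1^{-1}\ \text{ on }t_1U_1,\qquad e_2^+u_2\ \text{ on }U_2 .
\]
They agree on $C_1$, which they send onto $C_0$. Their domains are independent over $C_1$ by (a). Their ranges $U_1\sub B^0$ and $e_2^+U_2\sub B^2$ are independent over $C_0$. So their union is elementary. Extend it to $e_2^-$, with $B^1=e_2^-B$ independent from $B^0\cup B^2$ over $U_1\cup e_2^+U_2$. Since $B^0\ind{C_0}B^2$, transitivity gives
\[
B^0\ind{U_1}B^1,\qquad B^1\ind{e_2^+U_2}B^2 .
\]
So (\ref{links}) holds for $k=1,2$.

In the same way, the maps
\[
e_3^-u_3^{-1}t_3^{-1}\ \text{ on }t_3U_3,\qquad g^{-1}u_4\ \text{ on }U_4
\]
agree on $C_3$ and send it onto $C_0$, because $g\supseteq v(\bar\varphi)$. Their ranges lie in $B^2$ and $B^0$. So their union is elementary. Extend it to $e_4^-$, with $B^3=e_4^-B$ independent from $B^0\cup B^2$ over the two ranges. Then (\ref{links}) holds for $k=3,4$.

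Put $Y=\acl(B^0\cup\dots\cup B^3)$. Each $e_k^\pm$ maps $N$ onto $N$. So $Y$ is generated under $\acl$ by fewer than $\lambda$ elements over each $e_k^\pm B$. We now restore the index $i$.

\medskip

\noindent{\em Step 3: placing the amalgams in $P$.} Fix $k$. For $i\in J$ in turn we choose an elementary map $\psi_{i,k}:Y_i\to P$ with
\begin{equation}\label{psi}
\psi_{i,k}\,e_{i,k}^-=\varphi_k,\qquad h_i\,\psi_{i,k}\,e_{i,k}^+=\varphi_k .
\end{equation}
By (\ref{links}), (b) and Lemma \ref{fork}.1, these equations define an elementary map on $e_{i,k}^-B\cup e_{i,k}^+B$. Extend it to the algebraic closure. Then extend it to $Y_i$ by Lemma \ref{generic}, applied to a list of fewer than $\lambda$ elements generating $Y_i$ over this set. Take $r(x)=\{i\}$ for all $x$. As the invariant set take the algebraic closure $E'$ of all $\Gamma$-translates of $B_k$ and of the ranges of the earlier $\psi_{j,k}$.

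Put $Z_i^-=\psi_{i,k}Y_i$ and $Z_i^+=h_iZ_i^-$. By Lemma \ref{generic}.2 and the invariance of $E'$, the set $Z_i^\pm$ is independent from $E'$ over $B_k\cup h_i^{\pm1}B_k$. The pairs $(x,1)$ and the pairs $(x,h_i)$ form disjoint closed sets, so $Z_i^-\ind{E'}Z_i^+$. By (c) and Lemma \ref{fork}.2,
\begin{equation}\label{Z}
\text{the sets }Z_i^-,Z_i^+\ (i\in J)\text{ are independent over }B_k .
\end{equation}

\noindent{\em Step 4: placing the amalgams in $M^*$.} For $i\in J$ use Lemma \ref{fresh} to extend the inverses of $e_{i,1}^-$ and of $e_{i,k}^+$ $(k\leq4)$ to elementary bijections
\[
\chi_{i,1}^-:Y_i\to\acl(S\cup R_{i,1}^-),\qquad\chi_{i,k}^+:Y_i\to\acl(S\cup R_{i,k}^+).
\]
Take all the new generators, for all $i$ and $k$, in distinct $\Lambda$-orbits which do not meet $S$. For $k\leq3$ put
\[
\chi_{i,k+1}^-=t_{i,k}\chi_{i,k}^+,\qquad R_{i,k+1}^-=t_{i,k}R_{i,k}^+ .
\]
By (\ref{ends}), every $\chi_{i,k}^\pm$ extends the inverse of $e_{i,k}^\pm$.

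Fix $k$. The sets $S\cup R_{i,k}^\pm$ are closed, and any two of them meet in $S$. So the sets $\chi_{i,k}^\pm Y_i$ are independent over $B$. By (\ref{psi}), the maps
\[
\psi_{i,k}(\chi_{i,k}^-)^{-1},\qquad h_i\psi_{i,k}(\chi_{i,k}^+)^{-1}\qquad(i\in J)
\]
all restrict to $\varphi_k$ on $B$. By (\ref{Z}) and Lemma \ref{fork}.1 their union is elementary. Extend it to the algebraic closure. Then apply Lemma \ref{fresh} to its inverse, to enlarge its range to a small, algebraically closed, $\Gamma$-invariant set containing $E$. This uses a further set $R_k$ of generators, which we take in distinct orbits not used so far. We obtain $\varphi_k'$, defined on the algebraic closure of
\[
S_k'=S\cup R_k\cup\bigcup_{i\in J}(R_{i,k}^-\cup R_{i,k}^+).
\]

It remains to check that $\bar\varphi'$ is as required. Its vertex set consists of the vertex set of $(S,S,S,S)$ and of vertices in other trees. Each of these other trees contributes either one vertex, or the two ends of one edge from $(a,k)$ to $(t_{i,k}a,k+1)$ with $a\in R_{i,k}^+$. So the quadruple is convex. Moreover $t_{i,k}S_k'\cap S_{k+1}'$ equals $S\cup R_{i,k+1}^-$ for $i\in J$, and $\A_0$ for $i\notin J$.

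For $i\notin J$ we get $C'_{i,k}=N$, and (\ref{chain}) is trivial. For $i\in J$ we get $C_{i,k}'=\chi_{i,k+1}^-Y_i$. The definition of $\varphi_k'$ gives $u_{i,k}'\chi_{i,k}^-=\chi_{i,k}^+$. So (\ref{chain}) holds, and
\[
v_i(\bar\varphi')=\chi_{i,4}^+(\chi_{i,1}^-)^{-1}.
\]
Finally, suppose $b$ and $g_ib$ are in $B$. By (\ref{ends}), $(\chi_{i,1}^-)^{-1}b=b=e_{i,4}^+(g_ib)$, so $v_i(\bar\varphi')b=g_ib$. Hence $v_i(\bar\varphi')$ extends the map $g_i$ originally given. \eop

\begin{theorem}\label{moiety}
$\Aut_N(M^*)\sub G$. Thus every subgroup of index less than $2^\lambda$ contains the pointwise stabilizer of a thin set.
\end{theorem}
\proof Let $f\in\Aut_N(M^*)$. We build two increasing continuous chains of approximations of length $\lambda$, and write $\bar\varphi,\bar\vartheta$ for their current terms. Both start with $id_N$, so at first $fv_i(\bar\varphi)=v_i(\bar\vartheta)$ for all $i$.

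Suppose $fv_i(\bar\varphi)\sub v_i(\bar\vartheta)$ for all $i$. Apply Lemma \ref{extend} to $\bar\varphi$, with $g_i=f^{-1}v_i(\bar\vartheta)$ for those $i$ with $\dom v_i(\bar\vartheta)\neq N$. Afterwards $v_i(\bar\vartheta)\sub fv_i(\bar\varphi)$ for all $i$. Then extend $\bar\vartheta$ in the same way, which restores the first inclusion. At the $\alpha$-th step we also put the $\alpha$-th element of $M^*$ into all eight domains, and the $\alpha$-th element of $P$ into all eight ranges.

In the end we have isomorphisms $\varphi_k,\vartheta_k:M^*\to P$ $(k=1,\dots,4)$ such that
\[
f=v_i(\bar\vartheta)\,v_i(\bar\varphi)^{-1}\qquad\text{for every }i<\lambda .
\]
For each of the eight isomorphisms $\varphi$, the subgroup $\{\gamma\in K:\varphi^{-1}\gamma\varphi\in G\}$ has index less than $2^\lambda$ in $K$. So does the intersection of these subgroups. By Lemma \ref{hit} it contains some $h_i$. Since the $t_{i,k}$ are in $G$, all the factors of $v_i(\bar\vartheta)$ and $v_i(\bar\varphi)$ are then in $G$. So $f\in G$. \eop

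\begin{theorem}\label{filter}
If $G$ is not $\theta$-open, then $[\Aut(M^*):G]\geq\ult(\lambda,\theta)$.
\end{theorem}
\proof Let $\mathcal F$ be the family of closed $S\sub\A_0$ with $\Aut_{\acl S}(M^*)\sub G$. By Theorem \ref{moiety}, $\A_0\in\mathcal F$. By Lemmas \ref{closed} and \ref{meet}, $\mathcal F$ is closed under finite intersections. As $G$ is not $\theta$-open, all members of $\mathcal F$ have size at least $\theta$. So $\mathcal F$ extends to an ultrafilter $\D$ on $\A_0$ with the same property. Note that $|\A_0|=\lambda$.

Fix an injection $\iota:\A_0\times\lambda\to\Omega_0$. For $\rho:\A_0\to\lambda$ define an elementary map $e_\rho:N\to N$ by recursion along $\A_0$. If $a=a(\bar b,p,\xi)$ is the next generator, put
\[
e_\rho a=a\big(e_\rho\bar b,\ e_\rho p,\ \iota(a,\rho(a))\big),
\]
and then extend $e_\rho$ to the algebraic closure. The images of the earlier generators form a closed set. It does not contain $e_\rho a$, whose label is new. So the map stays elementary, by Lemma \ref{closed} and stationarity. As $N$ is thin, $e_\rho$ extends to an automorphism $g_\rho$ of $M^*$.

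Given $\rho$ and $\sigma$, let $S=\{a\in\A_0:e_\rho a=e_\sigma a\}$. A generator determines its triple. So if $e_\rho a=e_\sigma a'$, then $a=a'$, $\rho(a)=\sigma(a)$, and $e_\rho,e_\sigma$ agree on the predecessors of $a$. Hence $S$ is closed, $\rho$ and $\sigma$ agree on $S$, and the closed sets $e_\rho\A_0$ and $e_\sigma\A_0$ meet in $e_\rho S$. By Lemma \ref{closed},
\[
g_\rho N\ind{g_\rho(\acl S)}g_\sigma N .
\]
Also $g_\rho N\cup g_\sigma N$ is contained in $N$, so it is thin.

Suppose $g_\rho G=g_\sigma G$. Then the group $g_\rho Gg_\rho^{-1}=g_\sigma Gg_\sigma^{-1}$ contains the pointwise stabilizers of $g_\rho N$ and of $g_\sigma N$. By Lemma \ref{meet} it contains that of $g_\rho(\acl S)$. So $S\in\mathcal F$, and $\rho=\sigma$ modulo $\D$. Therefore $G$ has at least $|\lambda^{\A_0}/\D|$ cosets. \eop

We now drop the fixed subgroup $G$ and show that the bound is attained.

\begin{theorem}\label{sharp}
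If $\kappa_r(T)\leq\theta\leq\lambda$, then some subgroup of index at most $\ult(\lambda,\theta)$ is not $\theta$-open.
\end{theorem}
\proof Take $\Omega_1\sub\Omega$ with $|\Omega_1|=|\Omega\setminus\Omega_1|=\lambda$ and a nonalgebraic $p\in\St(\acl\emptyset)$. The elements $a_\xi=a(\emptyset,p,\xi)$ $(\xi\in\Omega_1)$ are independent realizations of $p$, and they form a thin set. Let $\D$ be an ultrafilter on $\Omega_1$ at which the minimum defining $\ult(\lambda,\theta)$ is attained, and put
\[
G=\big\{g\in\Aut(M^*):\{\xi:ga_\xi=a_\xi\}\in\D\big\}.
\]
This is the stabilizer of a point of $(M^*)^{\Omega_1}/\D$, so its index is at most $\ult(\lambda,\theta)$.

Let $A\sub M^*$ with $|A|<\theta$. As $\theta\geq\kappa_r(T)$, there is $w\sub\Omega_1$ with $|w|<\theta$ and $A\ind{a_w}a_{\Omega_1}$. The $a_\xi$ with $\xi\notin w$ then form an indiscernible set over $\acl A$. Take a permutation of this set without fixed points. By Lemma \ref{thin}.2 it extends to an element of $\Aut_{\acl A}(M^*)$. This element is not in $G$, because $w\notin\D$. \eop

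\noindent{\sc proof of theorem \ref{main}}\hspace{0.1in} A subgroup of index less than $\ult(\lambda,\theta)$ has index less than $2^\lambda$. So part 2 follows from Theorems \ref{filter} and \ref{sharp}. For part 1, Theorem \ref{spec} leaves two cases. If $\lambda=\lambda^{<\lambda}$, use Lemma \ref{easy}. If $T$ is stable in $\lambda$, then $\kappa_r(T)\leq|T|^+\leq\theta$ and part 2 applies. \eop

\begin{center}
REFERENCES
\end{center}

\begin{enumerate}
\item {[CK] C. C. Chang and H. J. Keisler, {\em Model Theory,} third edition, North-Holland, 1990.}

\item {[DNT] J. D. Dixon, P. M. Neumann and S. Thomas, {\em Subgroups of small index in infinite symmetric groups,} Bull. London Math. Soc. 18 (1986), 580--586.}

\item {[D] H.-D. Donder, {\em Regularity of ultrafilters and the core model,} Israel J. Math. 63 (1988), 289--322.}

\item {[GV] Z. Ghadernezhad and A. Villaveces, {\em The small index property for homogeneous models in AECs,} arXiv:1710.02920.}

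\item {[H] G. Higman, {\em On infinite simple permutation groups,} Publ. Math. Debrecen 3 (1954), 221--226.}

\item {[L1] D. Lascar, {\em Les automorphismes d'un ensemble fortement minimal,} J. Symbolic Logic 57 (1992), 238--251.}

\item {[L2] D. Lascar, {\em Automorphism groups of saturated structures; a review,} Proceedings of the ICM, Beijing 2002; arXiv:math/0304205.}

\item {[L Sh] D. Lascar and S. Shelah, {\em Uncountable saturated structures have the small index property,} Bull. London Math. Soc. 25 (1993), 125--131.}

\item {[M Sh] G. Melles and S. Shelah, {\em A saturated model of an unsuperstable theory of cardinality greater than its theory has the small index property,} Proc. London Math. Soc. (3) 69 (1994), 449--463. Numbering as in arXiv:math/9308216.}

\item {[Sh c] S. Shelah, {\em Classification Theory and the Number of Non-isomorphic Models,} second edition, North-Holland, 1990.}

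\item {[ShT] S. Shelah and S. Thomas, {\em Subgroups of small index in infinite symmetric groups II,} J. Symbolic Logic 54 (1989), 95--99.}

\item {[TZ] K. Tent and M. Ziegler, {\em On the isometry group of the Urysohn space,} J. London Math. Soc. (2) 87 (2013), 289--303.}
\end{enumerate}

\end{document}
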